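\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Ps}{P_{\mathrm{s}}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\ax}[1]{\textup{\textbf{(U#1)}}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\patch}{patch}

\title{Strict universes for elementary topoi}
\author{Claude}
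\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gratzer, Shulman and Sterling proved that Grothendieck topoi have cumulative
universes with the \emph{realignment} property, by a small object argument that
depends on the axiom of choice. They left open whether their theorem has a
constructive version, and whether realignment lifts from a base topos to
sheaves over it.

We show that in any elementary topos, every universe closed under descent has a
generic family with realignment along all monomorphisms. The family is given by
an explicit formula. Where descent is unavailable a collection principle
suffices, provided that the universe may be enlarged by maps that belong to it
locally. It follows in intuitionistic set theory that inaccessible sets lift to
strict cumulative universes of sheaves; strict universes also exist in the
effective topos. Finally, the lifting question has a positive answer for base
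universes with descent, and a negative answer in general.
\end{abstract}

\tableofcontents

\section{Introduction}

A universe in a topos presents each small family as a pullback of one generic
family. Such a presentation is not unique, and type theory often needs one that
agrees exactly with a presentation already chosen over a subobject. The ability
to find it is called \emph{realignment}. It has several established uses:
\begin{enumerate}
\item It converts extension properties of fibrations into fibrancy and
  univalence of their universe~\cite{Shulman}.
\item It is the strictness axiom in the account of cubical type theory by Orton
  and Pitts~\cite{OP}.
\item It supplies the equations required by cumulative hierarchies and by
  gluing proofs of syntactic metatheorems~\cite{GSS}.
\end{enumerate}

Classically, the presheaf universes of Hofmann and Streicher~\cite{HS} have
realignment, although their sheafifications~\cite{Streicher} need not. Gratzer,
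Shulman and Sterling~\cite{GSS} constructed universes with realignment in every
Grothendieck topos, one for each sufficiently large inaccessible cardinal,
using choice and transfinite colimits. Zwanziger~\cite{Zwanziger} showed that
universes, together with realignment, pass to the coalgebras of a suitable left
exact comonad. This gives a more elementary construction for sheaf topoi with
enough points, which inherit realignment from the category of sets.

In the category of sets, however, realignment comes from excluded middle.
Constructively the Hofmann--Streicher family realigns along levelwise decidable
monomorphisms~\cite{OP}, and by work of Swan~\cite{Swan} it can fail to realign
along others. The constructive sheaf models of~\cite{CRS,CHS} obtain their
universes by passing from ordinary sheaves to homotopical ones. Three questions
are left open in~\cite[\S7.1]{GSS}. Is there a constructive version of the main
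theorem of that paper? Can a different generic family succeed where the
Hofmann--Streicher family fails? Does realignment lift from a base topos to the
topoi bounded over it?

In this paper we answer these questions by a construction that works in an
arbitrary elementary topos. It uses no infinite colimits, points, choice, or
excluded middle.

\subsection{Axioms for universes}

A \emph{cartesian map} $f\to g$ between morphisms of a topos $\cE$ is a pullback
square from $f$ to $g$. A morphism has a property \emph{locally} if its pullback
along some epimorphism has that property. We consider the following axioms on a
class of morphisms $\cS$. They come from Streicher~\cite{Streicher} and
Shulman~\cite{Shulman}, and are numbered as in~\cite{GSS}.
\begin{description}
\item[(U1)] Pullbacks of members of $\cS$ are in $\cS$.
\item[(U2)] Every monomorphism is in $\cS$.
\item[(U3)] Composites of members of $\cS$ are in $\cS$.
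\item[(U4)] If $f\colon X\to Y$ and $g\colon Z\to X$ are in $\cS$, so is the
  dependent product $f_*g$.
\item[(U5)] Some $\pi\in\cS$ is \emph{generic}: each $f\in\cS$ has a cartesian
  map to $\pi$.
\item[(U6)] The map $\Omega\to1$ is in $\cS$.
\item[(U7)] (Descent) A map that is locally in $\cS$ is in $\cS$.
\item[(U8)] (Realignment) If $f\in\cS$ and $h$ is the restriction of $f$ to a
  subobject of its codomain, every cartesian map $h\to\pi$ extends to a
  cartesian map $f\to\pi$.
\end{description}

\begin{definition}
A \emph{universe} is a class satisfying \ax{1--5}. It is \emph{strict} if it
satisfies \ax{6} and one of its generic maps satisfies \ax{8}. The \emph{local
closure} $\overline{\cU}$ of a class $\cU$ consists of the maps locally in
$\cU$.
\end{definition}

\subsection{From descent or collection to realignment}

The classes studied in~\cite{GSS} are first shown there to satisfy \ax{1--7};
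the main theorem of that paper adds \ax{8}. We prove that this last step is
possible for every such class in every topos.

\begin{main}\label{thm:A}
In an elementary topos, every class satisfying \ax{1}, \ax{5} and \ax{7} has a
generic map satisfying \ax{8}.
\end{main}

Without choice, it is a substantial hypothesis that \ax{5} and \ax{7} hold
together. Our second theorem avoids it. Informally, a \emph{size class} is an
internal notion of smallness closed under subsets, products and power sets; a
\emph{local bound} is an object into which every small set embeds; and
\emph{regularity} is a collection principle for that one object. The
definitions are in Section~\ref{sec:small}. An inaccessible set of
intuitionistic set theory is the basic example of a regular local bound.

\begin{main}\label{thm:B}
Let $\cS$ be a size class in an elementary topos, with a regular local bound
$K$. There is a strict universe $\cU$ with $\overline{\cU}=\cS$ that contains
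every member of $\cS$ bounded by $K$.
\end{main}

Both theorems extend to hierarchies indexed by any poset
(Theorem~\ref{thm:tower}). Now let $(\bC,J)$ be a site in a topos $\cB$, and let
$\cS$ be a class of maps in $\cB$. Call the site \emph{small} if its object of
arrows $C_1$ has $C_1\to1$ in $\cS$. The \emph{componentwise lift} of $\cS$
consists of the maps of sheaves whose underlying map in $\cB$ lies in $\cS$.
This is the class of sheaf maps considered in~\cite{Streicher}
and~\cite[\S2.3]{GSS}.

\begin{main}\label{thm:C}
Let $(\bC,J)$ be a site in an elementary topos $\cB$, small for a class $\cS$.
\begin{enumerate}
\item If $\cS$ satisfies \ax{1--7}, its componentwise lift to
  $\Sh_{\cB}(\bC,J)$ satisfies \ax{1--8}.
\item If $\cS$ is a size class with a regular local bound, it induces a size
  class in $\Sh_{\cB}(\bC,J)$ with a regular local bound, and hence a strict
  universe.
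\item There are $\cB$, $(\bC,J)$ and a strict universe $\cS$ whose
  componentwise lift satisfies \ax{1--6} but has no generic map satisfying
  \ax{8}.
\end{enumerate}
\end{main}

Part~(2) gives the constructive theorem asked for in~\cite{GSS}
(Corollary~\ref{cor:izf}). Parts~(1) and~(3) answer the other two questions.
With descent in the base, a suitable generic family exists in presheaves and in
sheaves, and realignment need not be assumed in the base. Without descent,
realignment does not lift.

\subsection{Structure of the paper}

\textbf{Section~\ref{sec:cover}.} We recall the Boolean cover of a topos and
extract from it a substitute for definition by cases.

\textbf{Section~\ref{sec:small}.} We set up internal notions of smallness and
collection.

\textbf{Section~\ref{sec:main}.} We prove Theorems~\ref{thm:A} and~\ref{thm:B}
and construct cumulative hierarchies.

\textbf{Section~\ref{sec:lift}.} We prove Theorem~\ref{thm:C}.

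\textbf{Section~\ref{sec:app}.} We apply these results to intuitionistic set
theory and to the effective topos.

\subsubsection*{Foundational assumptions.}
Topoi are elementary, with chosen structure, and need not have a natural
numbers object. Our arguments are constructive but impredicative. The exceptions
are the examples in Remarks~\ref{rem:nodescent} and~\ref{rem:zfc},
Section~\ref{sec:counter} and Corollary~\ref{cor:eff}, where we work in ZFC with
an inaccessible cardinal. We argue freely in the internal language, where a
``set'' may depend on parameters. We write $PX$ for the power object and $f[S]$
for a direct image.

\section{Reviewing the Boolean cover}\label{sec:cover}

\subsection{Sheafification and quasi-closed topologies}

For a Lawvere--Tierney topology $j$, put $\eta_jx=\{y\in X\mid j(x=y)\}$. Let
$a_jX\subseteq PX$ consist of the $j$-closed subsets $S$ such that
$j(\exists x.\,S=\eta_jx)$. We use the following standard
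facts~\cite[A4.3--4.4]{Elephant}.
\begin{itemize}
\item The functor $a_j$ is a left exact reflection onto the $j$-sheaves, with
  unit $\eta_j$. We have $\eta_jx=\eta_jy$ if and only if $j(x=y)$.
\item In a sheaf, $j(x=y)$ implies $x=y$. A partial element defined on a
  proposition $\psi$ with $j\psi$ extends uniquely to a total element.
\item A subset $S$ of a sheaf is a sheaf if and only if it is closed. Its
  closure is isomorphic to $a_jS$.
\end{itemize}
Applied in a slice, these facts also cover topologies depending on parameters.

For $r\in\Omega$, the \emph{quasi-closed} topology is
$j_rp=((p\Rightarrow r)\Rightarrow r)$. We write $a_r$ and $\eta_r$ for its
reflection and unit.

\begin{lemma}\label{lem:jr}
For all propositions $r,p,\phi$ we have
\[
  r\Rightarrow j_rp,\qquad
  j_r\bigl(\phi\vee(\phi\Rightarrow r)\bigr),\qquad
  j_pp\Rightarrow p.
\]
\end{lemma}
\begin{proof}
The first and third are immediate. For the second, assume
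$(\phi\vee(\phi\Rightarrow r))\Rightarrow r$. The left disjunct gives
$\phi\Rightarrow r$, and then the right disjunct gives $r$.
\end{proof}

Together the $j_r$ define a Boolean subtopos of $\cE/\Omega$ that maps
surjectively to $\cE$. This is the elementary part of Barr's
theorem~\cite{Barr}, see~\cite[A4.5]{Elephant}; its syntactic counterpart is
Friedman's translation~\cite{Friedman}. We need only the monad of this
surjection.

\subsection{Definition by cases}

\begin{notation}
Put $TX=\prod_{r\in\Omega}a_rX$, and define $\eta\colon X\to TX$ by
$(\eta x)_r=\eta_rx$. The functor $T$ preserves injections, $\eta$ is natural,
and $TX$ embeds in $P(\Omega\times X)$.
\end{notation}

\begin{lemma}\label{lem:patch}
Let $t\in TX$, and let $s$ be a partial element of $TX$ defined on $\phi$. There
is a unique $p=\patch(\phi,s,t)\in TX$ such that, for all $r$,
\[
  \phi\Rightarrow(p_r=s_r)
  \qquad\text{and}\qquad
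  (\phi\Rightarrow r)\Rightarrow(p_r=t_r).
\]
This operation commutes with $Tm$ for every function $m\colon X\to X'$.
\end{lemma}
\begin{proof}
Fix $r$. If both $\phi$ and $\phi\Rightarrow r$ hold, then $r$ holds. In that
case $j_r(s_r=t_r)$, so $s_r=t_r$. The two prescriptions therefore define a
partial element of $a_rX$ on $\phi\vee(\phi\Rightarrow r)$. By
Lemma~\ref{lem:jr} it has a unique extension $p_r$. The last claim follows from
uniqueness.
\end{proof}

\begin{definition}
A function $g\colon B\to TX$ is \emph{separating} if $g(b)_r=g(b')_r$ implies
$j_r(b=b')$, for all $r\in\Omega$ and $b,b'\in B$.
\end{definition}

\begin{lemma}\label{lem:sep}
\leavevmode
\begin{enumerate}
\item Separating functions are injective.
\item The function $\eta$ is separating. If $g$ is separating and $m,n$ are
  injective, then $Tm\circ g\circ n$ is separating.
\item Let $t\colon B\to TX$ be separating, and let $s\colon B\to TX$ be a
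  separating function given under the assumption $\phi$. Then
  $g(b)=\patch(\phi,s(b),t(b))$ is separating.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $g(b)=g(b')$, take $r$ to be the proposition $b=b'$. We obtain $j_rr$,
and hence $r$.

(2) The first claim is the description of the kernel of $\eta_r$. The second
holds because $a_rm$ is injective and $j_r$ is monotone.

(3) Suppose $g(b)_r=g(b')_r$. The goal $j_r(b=b')$ is $j_r$-closed, so by
Lemma~\ref{lem:jr} we may assume $\phi\vee(\phi\Rightarrow r)$. In the first
case $s(b)_r=s(b')_r$, and in the second $t(b)_r=t(b')_r$. Either equation gives
the goal.
\end{proof}

\section{Generalities on smallness and regularity}\label{sec:small}

This section adapts familiar material. Definability is due to
B\'enabou~\cite{Benabou}, and the use of small subsets of a universal object
comes from algebraic set theory~\cite{JM,Simpson}. We do not assume closure
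under composition, since we wish to include the local closure of a universe when
codes for the fibres of a family cannot be chosen.

\subsection{Definable classes and bounds}

\begin{definition}
A class $\cS$ is \emph{definable} if each $f\colon X\to Y$ has a subobject
$\sm(f)\subseteq Y$ such that a pullback $g^*f$ lies in $\cS$ exactly when $g$
factors through $\sm(f)$. We read $y\in\sm(f)$ as ``the fibre $X_y$ is
\emph{small}'', and write $\Ps X\subseteq PX$ for the object of small subsets.
\end{definition}

A definable class satisfies \ax{1} and \ax{7}. Smallness is stable under
substitution and invariant under bijections, so it may be used as a predicate in
the internal language.

\begin{definition}
An object $K$ \emph{bounds} $f\colon X\to Y$ if some morphism $X\to K$ is
injective on every fibre of $f$. It is a \emph{bound} for $\cS$ if it bounds
every member, and a \emph{local bound} if every member is locally bounded by
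$K$. For definable $\cS$, the latter says internally that for every small set
there exists an injection into $K$.
\end{definition}

\begin{lemma}\label{lem:def}
\leavevmode
\begin{enumerate}
\item The maps that are locally pullbacks of a given $\pi\colon E\to U$ form a
  definable class with local bound $E$.
\item A class satisfies \ax{1,5,7} if and only if it is definable and has a
  bound.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\sm(f)$ be the image in $Y$ of the object of triples
$(y,u,e\colon X_y\cong E_u)$. A map $g$ factors through this image exactly when
it lifts to the object of triples over a cover, that is, when $g^*f$ is locally
a pullback of $\pi$. Every pullback of $\pi$ is bounded by $E$.

(2) The forward direction follows from the proof of~(1). Conversely, if $K$ is a
bound then the membership family over $\Ps K$ is generic.
\end{proof}

\begin{definition}
A \emph{size class} is a definable class for which, internally, $1$ is small and
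small sets are closed under subsets, binary products and power sets.
\end{definition}

A quotient of $A$ embeds in $PA$, and $A+B$ embeds in $PA\times PB$. Small sets
are therefore also closed under images, binary sums and binary unions. Moreover
$\Omega=P1$ is small, and $a_j$ and $T$ preserve smallness.

\begin{lemma}\label{lem:size}
If $\cU$ satisfies \ax{1--6}, then $\overline{\cU}$ is a size class. A class
satisfies \ax{1--7} if and only if it is a size class that has a bound and is
closed under composition.
\end{lemma}
\begin{proof}
In each slice, $\cU$ contains the terminal object and is closed under
subobjects, products and power objects. Any two covers have a common refinement,
so the same holds for $\overline{\cU}$, which is definable by
Lemma~\ref{lem:def}. This proves the first claim and one direction of the
second. For the converse, Lemma~\ref{lem:def} gives \ax{1,5,7}, and \ax{2,6}
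hold in any size class. Finally \ax{4} follows from \ax{3}, because
$\prod_aB_a$ embeds in $P(\sum_aB_a)$.
\end{proof}

\subsection{Regular objects}

Fix a size class. The next definition is modelled on the regular sets of
constructive set theory~\cite{AR}.

\begin{definition}
An object $X$ is \emph{regular} if the following holds internally, with
arbitrary parameters. Whenever a relation $R$ relates each element of a small
set $A$ to at least one small subset of $X$, there is a small $B\subseteq X$
such that $R$ relates each element of $A$ to some subset of $B$.
\end{definition}

In particular, the union of a small family of small subsets of a regular object
is small.

\begin{lemma}\label{lem:support}
Let $X$ be regular, and let $S\mapsto Y_S$ be a monotone map $\Ps X\to\Ps Y$
whose values cover $Y$. Then every small subset of $Y$ lies in some $Y_S$, and
$Y$ is regular.
\end{lemma}
\begin{proof}
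Given a small $D\subseteq Y$, relate $y\in D$ to those $S$ with $y\in Y_S$.
Regularity gives $B$ with $D\subseteq Y_B$. Now suppose that $R$ relates each
element of a small set $A$ to a small subset of $Y$. Relate $a$ to those $S$ for
which $R(a,D)$ holds for some $D\subseteq Y_S$; such an $S$ exists by the first
part. Regularity of $X$ gives a small $B$, and $Y_B$ is the required subset of
$Y$.
\end{proof}

\begin{lemma}\label{lem:germ}
Let $X$ be regular. Then $TX=\bigcup_{S\in\Ps X}TS$, and
$a_jX=\bigcup_{S\in\Ps X}a_jS$ for every topology $j$.
\end{lemma}
\begin{proof}
Let $t\in TX$. The set $D=\{r\in\Omega\mid\exists x.\,t_r=\eta_rx\}$ is small.
Relate $r\in D$ to the singletons $\{x\}$ with $t_r=\eta_rx$. Regularity gives a
small $S$ with $t_r\in a_rS$ for all $r\in D$. For arbitrary $r$ we have
$j_r(r\in D)$ by the definition of $a_rX$, and hence $j_r(t_r\in a_rS)$. Since
$a_rS$ is closed in $a_rX$, we get $t_r\in a_rS$. Thus $t\in TS$.

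The second claim has the same proof, with the one-element family of topologies
$j$ in place of $(j_r)_{r\in\Omega}$.
\end{proof}

\section{Main result: realignment in an elementary topos}\label{sec:main}

Realignment in a Boolean topos is a definition by cases, as noted
in~\cite[\S2.1]{GSS}. The idea of carrying realignment down a geometric
surjection is Zwanziger's~\cite{Zwanziger}. We apply it to the Boolean cover, in
a form that needs no universe in the covering topos.

\subsection{The family of thin subsets}

\begin{construction}
Let $\cS$ be a definable class and $K$ an object. Call a subset of $TK$
\emph{thin} if its inclusion is separating. Define
\[
  U_K=\{A\in\Ps(TK)\mid A\text{ is thin}\},\qquad
  E_K=\{(A,a)\in U_K\times TK\mid a\in A\}.
\]
The projection $\pi_K\colon E_K\to U_K$ has small fibres, so it lies in $\cS$.
\end{construction}

\begin{lemma}\label{lem:classify}
Let $f\colon X\to Y$ be in $\cS$. Composition with the projection $E_K\to TK$ is
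a bijection from cartesian maps $f\to\pi_K$ to morphisms $X\to TK$ that are
separating on every fibre of $f$. It commutes with restriction to subobjects of
$Y$.
\end{lemma}
\begin{proof}
A cartesian map assigns to each $y$ a set $A_y\in U_K$ and a bijection
$X_y\to A_y$. The composite $X_y\to TK$ is separating, and determines $A_y$ as
its image. Conversely, a separating $g\colon X_y\to TK$ is a bijection onto its
image by Lemma~\ref{lem:sep}(1), so the image is small. The image is thin
because $g(x)_r=g(x')_r$ implies $j_r(x=x')$, and hence $j_r(g(x)=g(x'))$. Both
constructions are performed fibre by fibre, so they commute with restriction.
\end{proof}

\begin{theorem}\label{thm:thin}
Every member of $\cS$ bounded by $K$ is a pullback of $\pi_K$, and $\pi_K$
satisfies \ax{8} for the class of its pullbacks.
\end{theorem}
\begin{proof}
If $m\colon X\to K$ is injective on fibres, then $\eta m$ is separating on
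fibres. This proves the first claim.

Now let $f\colon X\to Y$ be a pullback of $\pi_K$, witnessed by a fibrewise
separating $t\colon X\to TK$. By Lemma~\ref{lem:classify}, a realignment problem
consists of a subobject $Y'\subseteq Y$ and a fibrewise separating
$s\colon f^{-1}Y'\to TK$. Put
\[
  g(x)=\patch\bigl(f(x)\in Y',\,s(x),\,t(x)\bigr).
\]
Then $g$ extends $s$ by Lemma~\ref{lem:patch}. It is separating on each fibre
$X_y$ by Lemma~\ref{lem:sep}(3), applied with $\phi=(y\in Y')$. The
corresponding cartesian map solves the problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:def} the class is definable and has a bound $K$. By
Theorem~\ref{thm:thin}, $\pi_K$ is generic for it and satisfies \ax{8}.
\end{proof}

\begin{remark}\label{rem:operation}
The proof gives the internal realignment operation of~\cite{OP} explicitly, for
all propositions. Suppose that $B\in U_K$ and that, under the assumption $\phi$,
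we have $A\in U_K$ and $e\colon B\cong A$. The realigned code is the image of
$b\mapsto\patch(\phi,e(b),b)$, and this function is the realigned isomorphism.
\end{remark}

\subsection{A fixed point argument}

If $K$ is only a local bound, we must also arrange that the pullbacks of our
generic map are closed under the connectives. We do so by enlarging $K$. Fix a
size class with a regular local bound $K$, and put
\[
  \Phi X=K+TX+\Ps X.
\]
This formula defines a functor on sets in every context, and it preserves
injections. For $D\subseteq X$ we regard $\Phi D$ as a subset of $\Phi X$. We
shall solve $H\cong\Phi H$ by an internal version of the locally finite fixpoint
of Milius, Pattinson and Wi{\ss}mann~\cite{MPW}, using congruences in the manner
of Aczel and Mendler~\cite{AM}.

A \emph{subcoalgebra} of a coalgebra $c\colon X\to\Phi X$ is a subset $D$ with
$c[D]\subseteq\Phi D$. Unions and homomorphic images of subcoalgebras are
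subcoalgebras. A \emph{congruence} is an equivalence relation whose quotient map
$q$ has the property that $\Phi q\circ c$ factors through $q$.

\begin{construction}
Let $Z$ be the sum of all coalgebras carried by small subsets of $K$:
\[
  Z=\{(A,c,a)\mid A\in\Ps K,\ c\colon A\to\Phi A,\ a\in A\}.
\]
Write $z\colon Z\to\Phi Z$ for its structure map. Let $p\colon Z\to H$ be the
quotient by the least equivalence relation containing every congruence. The map
$p$ factors through the quotient by each congruence, so the kernel of
$\Phi p\circ z$ contains each congruence. It therefore contains the kernel of
$p$. Hence there is a unique $\gamma\colon H\to\Phi H$ making $p$ a
homomorphism.
\end{construction}

\begin{lemma}\label{lem:final}
The following hold internally.
\begin{enumerate}
\item The only congruence on $H$ is equality.
\item Every coalgebra has at most one homomorphism to $H$.
\item A coalgebra covered by its small subcoalgebras has exactly one.
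\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $q$ be the quotient by a congruence on $H$. Then
$\Phi(qp)\circ z=\Phi q\circ\gamma\circ p$ factors through $qp$. So the kernel
of $qp$ is a congruence and lies in the kernel of $p$. Thus $q$ is injective.

(2) Let $q$ be the coequalizer of homomorphisms $f,g\colon(X,c)\to H$. Then
\[
  \Phi q\circ\gamma\circ f=\Phi(qf)\circ c=\Phi(qg)\circ c
  =\Phi q\circ\gamma\circ g.
\]
So the kernel of $q$ is a congruence. By~(1), $q$ is injective and $f=g$.

(3) For a small subcoalgebra $D$ there exists an injection into $K$, hence an
isomorphism with a summand of $Z$, hence a homomorphism $h_D\colon D\to H$. It
is unique by~(2). For two small subcoalgebras $D,D'$, both $h_D$ and $h_{D'}$
are restrictions of $h_{D\cup D'}$. The $h_D$ therefore glue to a function,
which is a homomorphism because its restriction to each $D$ is one.
\end{proof}

\begin{lemma}\label{lem:Hregular}
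The object $H$ is regular, and each of its small subsets lies in a small
subcoalgebra.
\end{lemma}
\begin{proof}
For $S\in\Ps K$, let $Z_S$ consist of the triples $(A,c,a)$ with $A\subseteq S$
and $K\cap c[A]\subseteq S$. It is a union of summands, hence a subcoalgebra. It
is small because it embeds in
\[
  PS\times P\bigl(S\times(S+TS+PS)\bigr)\times S.
\]
Any triple lies in $Z_S$ for the small set $S=A\cup(K\cap c[A])$. Now apply
Lemma~\ref{lem:support} to $S\mapsto p[Z_S]$.
\end{proof}

\begin{lemma}
The map $\gamma\colon H\to\Phi H$ is an isomorphism.
\end{lemma}
\begin{proof}
Each $t\in\Phi H$ lies in $\Phi D$ for some small $D\subseteq H$. This is clear
for the summands $K$ and $\Ps H$, and for $TH$ it is Lemma~\ref{lem:germ}. By
Lemma~\ref{lem:Hregular} we may take $D$ to be a subcoalgebra. The small set
$D'=\gamma[D]\cup\{t\}$ then lies in $\Phi D$, so
\[
  \Phi\gamma[D']\subseteq\Phi(\gamma[D])\subseteq\Phi D'.
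\]
Thus the coalgebra $(\Phi H,\Phi\gamma)$ is covered by small subcoalgebras, and
it has a homomorphism $\delta$ to $H$. Since $\gamma$ is also a homomorphism,
Lemma~\ref{lem:final}(2) gives $\delta\gamma=\mathrm{id}$. Finally
$\gamma\delta=\Phi\delta\circ\Phi\gamma=\mathrm{id}$.
\end{proof}

\subsection{Codes for the connectives}\label{sec:codes}

The components of $\gamma^{-1}$ are injections
\[
  K\to H,\qquad\tau\colon TH\to H,\qquad\sigma\colon\Ps H\to H.
\]
Kuratowski's formula $\langle x,y\rangle=\sigma\{\sigma\{x\},\sigma\{x,y\}\}$
defines a further injection $H\times H\to H$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\cU\subseteq\cS$ be the class of pullbacks of $\pi_H$. By
Theorem~\ref{thm:thin} it satisfies \ax{1,5,8}. Since $K$ embeds in $H$, it
contains the members of $\cS$ bounded by $K$. Hence $\overline{\cU}=\cS$.

Let $\phi\in\Omega$, $A\in U_H$ and $B\colon A\to U_H$. The set
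$\bigcup_{a\in A}\tau[B_a]$ is small because $H$ is regular. So $\sum_aB_a$ is
small, and so is $\prod_aB_a\subseteq P(\sum_aB_a)$. We therefore have four
injections with small domains:
\begin{align*}
  \{*\mid\phi\}&\to H, & *&\mapsto\sigma\emptyset,\\
  \textstyle\sum_aB_a&\to H, & (a,b)&\mapsto\langle\tau a,\tau b\rangle,\\
  \textstyle\prod_aB_a&\to H, &
    s&\mapsto\sigma\{\langle\tau a,\tau(s(a))\rangle\mid a\in A\},\\
  \Omega&\to H, & \psi&\mapsto\sigma\{\sigma\emptyset\mid\psi\}.
\end{align*}
Composing with $\eta$ and applying Lemma~\ref{lem:classify} gives cartesian maps
from these four families to $\pi_H$. We call them the \emph{canonical codes}.
Every instance of \ax{2}, \ax{3}, \ax{4} or \ax{6} for $\cU$ is a pullback of
the corresponding family, so these axioms hold.
\end{proof}

\begin{corollary}
Let $\cU$ satisfy \ax{1--6}, with a generic map whose domain is regular for
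$\overline{\cU}$. Then $\cU$ is contained in a strict universe with the same
local closure.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:def} and~\ref{lem:size}, Theorem~\ref{thm:B} applies to
$\overline{\cU}$, with that domain as $K$.
\end{proof}

\begin{remark}\label{rem:nodescent}
One cannot add \ax{7} to the conclusion of Theorem~\ref{thm:B}. Consider the
folklore example of sets with an ordinal-indexed family of commuting
involutions, all but a set of which are identities. They form a locally small
topos whose forgetful functor is logical and conservative. So the maps with
finite fibres form a size class with regular local bound $\bN$. But a proper
class of non-isomorphic objects are locally isomorphic to $\Omega=2$, and hence
no class in this topos satisfies \ax{1,5,6,7}.
\end{remark}

\subsection{Cumulative hierarchies}

\begin{definition}
A \emph{tower} over a poset $I$ consists of an increasing family of size classes
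$\cS_i$ and a diagram of objects $K_i$ and monomorphisms indexed by $I$, such
that $K_i$ is small for $\cS_k$ whenever $i<k$.
\end{definition}

\begin{theorem}\label{thm:tower}
Suppose that a tower satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] each $\cS_i$ satisfies \ax{1--7} and has bound $K_i$;
\item[(b)] each $K_i$ is a regular local bound for $\cS_i$.
\end{enumerate}
Let $\pi_i\colon E_i\to U_i$ be the generic maps constructed for
Theorem~\ref{thm:A} or Theorem~\ref{thm:B} respectively. There are cartesian
monomorphisms $\pi_i\to\pi_k$, functorial in $i\le k$, that commute with the
operation of Remark~\ref{rem:operation}. For $i<k$, the map $U_i\to1$ is a
pullback of $\pi_k$. In case~(b) the monomorphisms also commute with the
canonical codes and with codes for the lower universes.
\end{theorem}
\begin{proof}
Let $m\colon X\to X'$ be a monomorphism. By Lemma~\ref{lem:sep}(2),
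$A\mapsto Tm[A]$ defines a cartesian monomorphism $\pi_X\to\pi_{X'}$, where
$\pi_{X'}$ may be formed from a larger size class. This is functorial in $m$,
and commutes with realignment by Lemma~\ref{lem:patch}. Case~(a) follows, since
$U_i\subseteq P(TK_i)$ is small for $\cS_k$ when $i<k$.

In case~(b), the natural injection $\Phi_i\to\Phi_k$ makes $H_i$ a
$\Phi_k$-coalgebra covered by small subcoalgebras. Lemma~\ref{lem:final} gives a
unique homomorphism $h\colon H_i\to H_k$, and uniqueness makes these maps
functorial. Factor $h$ as a surjection $q\colon H_i\to Q$ followed by an
injection. The composite of $\Phi_iq\circ\gamma_i$ with the injection
$\Phi_iQ\to\Phi_kH_k$ is $\gamma_kh$. So the kernel of $q$ is a
$\Phi_i$-congruence, and $h$ is injective by Lemma~\ref{lem:final}(1). We may
thus take $m=h$ above.

Since $h$ is a homomorphism and $\eta$ is natural, we have
\[
  h\circ\tau=\tau\circ Th,\qquad
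  h(\sigma S)=\sigma(h[S]),\qquad
  Th\circ\eta=\eta\circ h.
\]
Substituting in the four formulas of Section~\ref{sec:codes} shows that the
canonical codes are preserved.

Finally let $i<k$. The object $Z_i$ embeds in
$PK_i\times P(K_i\times\Phi_iK_i)\times K_i$, so it is small for $\cS_k$. Hence
so are $H_i$ and $U_i\subseteq P(TH_i)$. The injection $U_i\to H_k$ given by
$A\mapsto h(\sigma(\tau[A]))$ provides a code for $U_i$. These codes are
preserved as $k$ increases, by functoriality of $h$.
\end{proof}

In case~(a) with $I=\bN$, given codes for the connectives can be made compatible
by successive realignments, as in~\cite[\S1.2]{GSS}. Case~(b) needs no induction
on $I$.

\section{Lifting universes to sheaves}\label{sec:lift}

We now check that the hypotheses of Theorems~\ref{thm:A} and~\ref{thm:B} pass to
presheaves and to subtopoi. The arguments parallel the stability theorems of
algebraic set theory~\cite{JM,BM}. We give them because our hypotheses are
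different.

\subsection{Internal presheaves}

Let $\cS$ be a size class in $\cB$, and let $\bC$ be an internal category whose
object of arrows $C_1$ is small. We reason in $\cB$.

\begin{notation}
For a presheaf $X$, write $|X|$ for the set of all its elements. For
$f\colon X\to Y$ and $y\in Y(c)$, put $X\langle y\rangle=\yo c\times_YX$. Let
$\widehat{\cS}$ consist of the $f$ for which every $|X\langle y\rangle|$ is
small. The functor $|{-}|$ has a right adjoint $K\mapsto\widehat K$, where
$\widehat K(c)=K^{|\yo c|}$.
\end{notation}

\begin{lemma}\label{lem:psh}
The class $\widehat{\cS}$ is a size class. If $K$ is small, a bound, a local
bound, or regular, then so is $\widehat K$. If $\cS$ satisfies \ax{1--7}, then
$\widehat{\cS}=\{f\mid|f|\in\cS\}$, and this class satisfies \ax{1--7}.
\end{lemma}
\begin{proof}
\emph{Size class.} For $\beta\colon d\to c$, the set $|X\langle y\beta\rangle|$
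embeds in $C_1\times|X\langle y\rangle|$ by
$(\alpha,x)\mapsto(\alpha,(\beta\alpha,x))$. So the $y$ with
$|X\langle y\rangle|$ small form a subpresheaf, which serves as $\sm(f)$.
Identities lie in $\widehat{\cS}$ because $|\yo c|\subseteq C_1$. Closure under
subobjects and fibre products is immediate. Let $P_YX$ be the power object of
$f$ in the slice over $Y$. An element of $(P_YX)\langle y\rangle$ is an arrow
$\beta$ together with a subpresheaf of $X\langle y\beta\rangle$. These elements
embed in $C_1\times P(C_1\times|X\langle y\rangle|)$, which proves closure under
power objects.

\emph{Smallness and bounds.} If $K$ is small, so is $|\widehat K|$, since it
embeds in $C_1\times P(C_1\times K)$. Hence each $|\yo c\times\widehat K|$ is
small. The transpose $\tilde m\colon X\to\widehat K$ of $m\colon|X|\to K$
satisfies $\tilde m(x)(\mathrm{id})=m(x)$, so it is injective on fibres if $m$
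is. Since $f\in\widehat{\cS}$ implies $|f|\in\cS$, a bound $K$ gives a bound
$\widehat K$. If $K$ is a local bound, then for each $y$ there exists an
injection $|X\langle y\rangle|\to K$, and hence a monomorphism
$X\langle y\rangle\to\widehat K$. By Kripke--Joyal semantics, $\widehat K$ is a
local bound.

\emph{Regularity.} Let $K$ be regular. Each element of $\widehat K$ is a
function with small domain, so it lies in $\widehat S$ for some $S\in\Ps K$. By
Lemma~\ref{lem:support}, each small subset of $|\widehat K|$ lies in some
$|\widehat S|$. At a stage $c$, the hypothesis of regularity provides a presheaf
$A$ over $\yo c$ with $|A|$ small, and relates each $a\in A(d)$ to some
$D\subseteq\yo d\times\widehat K$ with $|D|$ small. Each such $D$ lies in
$\yo d\times\widehat S$ for some small $S$. By regularity of $K$ there is one
small $B\subseteq K$ such that each $a\in A(d)$ is related to a subpresheaf of
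$\yo d\times\widehat B$. Then $\yo c\times\widehat B$ is the required small
subset at stage $c$.

Finally, suppose that $\cS$ satisfies \ax{1--7}. The set $|X\langle y\rangle|$
is a small sum of fibres of $|f|$, so $|f|\in\cS$ implies $f\in\widehat{\cS}$.
Thus $\widehat{\cS}$ is closed under composition, and Lemma~\ref{lem:size}
applies.
\end{proof}

\subsection{Subtopoi}

Let $\cS$ be a size class in $\cE$ and $j$ a topology. Let $\cS_j$ consist of
the maps of $j$-sheaves $f$ for which $\sm(f)$ is dense. We describe the logic
of $\Sh_j(\cE)$ inside $\cE$ in the usual way: its sets are sheaves, its subsets
are closed subsets, and its existential quantifier is $j\exists$.

\begin{lemma}\label{lem:sh}
The class $\cS_j$ is a size class in $\Sh_j(\cE)$. If $K$ is small, a local
bound, or regular, then so is $a_jK$. If $\cS$ satisfies \ax{1--7} and has bound
$K$, then $\cS_j$ consists of the members of $\cS$ between sheaves, satisfies
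\ax{1--7}, and has bound $a_jK$.
\end{lemma}
\begin{proof}
\emph{Size class.} The closure of $\sm(f)$ witnesses definability. Thus a sheaf
$A$ is small for $\cS_j$ exactly when $j(A\text{ is small})$. The closure
conditions follow because $j$ preserves finite meets and the power object of $A$
in sheaves is a subset of $PA$.

\emph{Smallness and local bounds.} We know that $a_j$ preserves smallness.
Suppose that $A$ is a sheaf and $m\colon A\to K$ is injective. Then $\eta_jm$ is
injective, since $\eta_jmx=\eta_jmy$ implies $j(x=y)$ and so $x=y$. Applying $j$
to this implication shows that local bounds are preserved.

\emph{Regularity.} If $K$ is regular, then $a_jK$ is regular in $\cE$ by
Lemmas~\ref{lem:germ} and~\ref{lem:support}. Let $A$ and $R$ satisfy the
hypothesis of regularity for $a_jK$ in sheaves. The conclusion is a $j$-closed
proposition, so we may assume that $A$ is small in $\cE$. Let $A_0\subseteq A$
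consist of the elements related to some closed subset that is small in $\cE$.
The hypothesis says that $A_0$ is dense. Regularity in $\cE$ gives a small
$B_0\subseteq a_jK$ such that each element of $A_0$ is related to a subset of
$B_0$. The closure of $B_0$ is isomorphic to $a_jB_0$, hence small. It is the
required subset because $A_0$ is dense.

Finally, suppose that $\cS$ satisfies \ax{1--7}. Let $A$ be a sheaf, let $\phi$
be the proposition that $A$ is small, and assume $j\phi$. Then
$A\cong\prod_{x\in\{*\mid\phi\}}A$. This is a product of small sets over a small
index set, so it is small by \ax{4}. Hence $\cS_j$ is as described, and is
closed under composition. The argument for local bounds now shows that $a_jK$ is
a bound, and Lemma~\ref{lem:size} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1,2)]
Let $j$ be the topology on presheaves determined by $J$. Apply
Lemmas~\ref{lem:psh} and~\ref{lem:sh} to obtain the class $(\widehat{\cS})_j$
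and the object $a_j\widehat K$. Then apply Theorem~\ref{thm:A} or
Theorem~\ref{thm:B}.
\end{proof}

\begin{remark}\label{rem:towers}
The functor $K\mapsto a_j\widehat K$ preserves monomorphisms and smallness.
Towers of either kind in Theorem~\ref{thm:tower} therefore lift to sheaves on
any site that is small at every level.
\end{remark}

\subsection{Realignment alone does not lift}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Fix an inaccessible cardinal $\kappa$. Let $G=\bigoplus_{\bN}\mathbb{Z}/2$, let
$G_n$ be the sum of the first $n$ summands, and let $\cB$ be the topos of
$G$-sets. ``Fixed'' will mean fixed by all of $G$.

\emph{The base universe.} Let $\cT$ be the class of maps whose fibres have
cardinality less than $\kappa$. Let $\cS\subseteq\cT$ consist of the $f$ that
\emph{reflect fixed points}: if $f(x)$ is fixed, so is $x$. Both classes satisfy
\ax{1--3,6}, and $\cT$ satisfies \ax{4,7}. For \ax{4} in $\cS$, note that an
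element of $f_*g$ over a fixed point is a function whose arguments and values
are all fixed. Each class has a generic map, namely the sum of representatives
of its members whose codomain is a single orbit. Since $\cB$ is Boolean, \ax{8}
holds by cases. So $\cS$ is a strict universe.

Take as site the open sets of the one-point compactification
$\bN_\infty=\bN\cup\{\infty\}$, with trivial action. It is small for $\cS$. Its
sheaves in $\cB$ are the sheaves on $\bN_\infty$ with a $G$-action. Let
$\cS'\subseteq\cT'$ be the componentwise lifts. By part~(1), $\cT'$ satisfies
\ax{1--7}; let $\rho\colon E\to U$ be generic for it.

\emph{The class $\cS'$ satisfies \ax{1--6}.} Axioms \ax{1--3} hold
componentwise, and \ax{6} holds because $G$ acts trivially on $\Omega$.
Restrictions of fixed sections are fixed, so the argument above also gives
\ax{4}.

For any $Y$, the fibres of $Y\to Y/G$ are internally quotients of the constant
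sheaf $G$ with trivial action, since $G$ is abelian. This map therefore lies in
$\cT'$, and there is a morphism $w\colon Y\to E$ injective on its fibres. If
$w(y)$ is fixed then $w(gy)=w(y)$ for all $g$, so $y$ is fixed.

Let $U'\subseteq U\times E$ consist of the sections $(u,e)$ with the following
property: on each open subset where $e$ is fixed, all sections of $E$ lying over
$u$ are fixed. This is a $G$-invariant subsheaf, and the pullback $\rho'$ of
$\rho$ to $U'$ lies in $\cS'$. If $f\colon X\to Y$ is in $\cS'$ and is
classified by $u\colon Y\to U$, then $(u,w)$ factors through $U'$. So $\rho'$ is
generic for $\cS'$.

\emph{Failure of \ax{8}.} Define a sheaf $B$, with $G$ acting by translation, by
\[
  B(O)=\Bigl\{b\in\prod_{n\in O\cap\bN}G/G_n\Bigm|
  \text{if $\infty\in O$, then $b_n=0$ for almost all $n$}\Bigr\}.
\]
The action is well defined because each $g$ lies in almost all $G_n$. Let $F$ be
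the skyscraper sheaf at $\infty$ with stalk $G$, again acted on by translation.
A nonempty open set contains some $n$, and $G_n\ne G$, so $B$ has no fixed
section over it. Hence the projection $f\colon B\times F\to B$ lies in $\cS'$.

Suppose that a generic map $\pi$ for $\cS'$ satisfies \ax{8}. Let $B'\subseteq B$
be the part of $B$ over the open set $\bN$. Over $B'$ the map $f$ is invertible,
so it has a cartesian map to $\pi$ that factors through $\mathrm{id}_1$. Extend
this to a cartesian map $f\to\pi$, with upper component $e$ and lower component
$u$.

Let $z$ be the zero global section of $B$, and let $g\in G$. The sections $gz$
and $z$ agree on a neighbourhood $O_g$ of $\infty$. So $u(gz)$ and $u(z)$ agree
on $O_g$. They also agree on $\bN$, since $u$ is constant on $B'$. Thus $u(z)$
is fixed. As $\pi\in\cS'$, the section $e(z,0)$ is fixed too, which says that
$e(gz,g)=e(z,0)$. Restricting to $O_g$ gives $e(z,g)=e(z,0)$ there. But $e$ is
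injective on the fibres of $f$, and $F(O_g)=G$. So $g=0$ for every $g\in G$, a
contradiction.
\end{proof}

The class $\cS'$ also shows that \ax{7} cannot be omitted from
Theorem~\ref{thm:A}, even in a Grothendieck topos.

\section{Applications}\label{sec:app}

\subsection{Sheaves in intuitionistic set theory}

We work in IZF. An \emph{inaccessible set} is a transitive set $V\ni\omega$ that
is closed under pairs, unions and power sets, and satisfies collection: if
$a\in V$ and a relation $R$ relates each element of $a$ to some element of $V$,
then there is $b\in V$ with $\forall x\in a\,\exists y\in b.\,R(x,y)$.
Compare~\cite{AR}. In ZFC these are exactly the Grothendieck universes
containing $\omega$. Call a set \emph{$V$-small} if it is in bijection with an
element of $V$.

\begin{corollary}[IZF]\label{cor:izf}
Let $V$ be an inaccessible set and $(\bC,J)$ a site with $\bC\in V$. Then
$\Sh(\bC,J)$ has a strict universe containing the natural numbers object. Its
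local closure consists of the maps $X\to Y$ such that, for every section $y$ of
$Y$, the set $|X\langle y\alpha\rangle|$ is $V$-small for all $\alpha$ in some
covering sieve.

An increasing family of such sets $V_i$ over any poset, with $V_i\in V_k$ for
$i<k$, yields a hierarchy of these universes. Its inclusions strictly preserve
realignment and the codes for propositions, $\Omega$, dependent sums, dependent
products and lower universes.
\end{corollary}
\begin{proof}
The maps with $V$-small fibres form a size class in the topos of sets, and $V$
is a local bound by transitivity. By collection, a $V$-small subset of $V$ lies
in some $b\in V$, so it is an element of $Pb\subseteq V$. Thus $\Ps V=V$. Given
a relation as in the definition of regularity, collect witnesses into some
$b\in V$ and take $B=\bigcup b$. This shows that $V$ is regular.

Now apply Theorem~\ref{thm:C}(2). The stated local closure is
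$(\widehat{\cS})_j$, with its definition unfolded. The constant presheaf
$\omega$ embeds in $\widehat\omega$. So the natural numbers object embeds in the
small sheaf $a_j\widehat\omega\subseteq a_j\widehat V$, and lies in the universe
by Theorem~\ref{thm:B}. The second statement follows from
Remark~\ref{rem:towers} and Theorem~\ref{thm:tower}(b).
\end{proof}

\begin{remark}\label{rem:zfc}
In ZFC the maps of sets with $V$-small fibres satisfy \ax{1--7} and have bound
$V$. The universe of Corollary~\ref{cor:izf} is then the whole componentwise
lift, and satisfies \ax{1--8}. When $V=V_\kappa$ with $\kappa$ sufficiently
large, this is the class of relatively $\kappa$-compact
maps~\cite[\S3.3]{GSS}. We thus recover the main theorem of~\cite{GSS}.
\end{remark}

\subsection{Algebraic set theory and the effective topos}

A class of small maps in the sense of Joyal and Moerdijk~\cite{JM} contains the
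isomorphisms, is closed under quotients, and satisfies \ax{1,3,7}. Its members
are locally pullbacks of one member. It also satisfies collection: internally,
every cover of a small set is refined by a cover with small domain. We say that
it has \emph{separation} if it satisfies \ax{2}, and \emph{power sets} if
$\Ps A$ is small whenever $A$ is.

\begin{corollary}\label{cor:ast}
In an elementary topos, every class of small maps with separation and power sets
is the local closure of a strict universe.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:def}(1) the class is definable and has a local bound. It is a
size class by separation, power sets and \ax{1,3}. Every object is regular:
collection gives a small family of small subsets containing enough witnesses,
and its union is a quotient of a small sum. Apply Theorem~\ref{thm:B}.
\end{proof}

For each inaccessible cardinal $\kappa$, the $\kappa$-small maps of the effective
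topos form a class of small maps with separation and power
sets~\cite[Ch.~IV]{JM}; see also~\cite{KvO}. Corollary~\ref{cor:ast} and
Theorem~\ref{thm:C}(2) therefore give the following result, in a topos that is
not cocomplete.

\begin{corollary}\label{cor:eff}
The effective topos has a strict universe whose local closure is the class of
$\kappa$-small maps. The topos of sheaves on any $\kappa$-small site in the
effective topos has a strict universe whose local closure is the induced size
class.
\end{corollary}

\section{Conclusions and future work}

Realignment requires neither cocompleteness nor classical logic. A universe with
descent acquires it by a change of generic map, and a universe with collection
acquires it after an enlargement within its local closure. Both hypotheses pass
to sheaves on small sites over any base topos, whereas realignment itself does
not.

\subsection{Prospects for weaker hypotheses}

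We do not know whether regularity can be removed from Theorem~\ref{thm:B}.
Without it, Theorem~\ref{thm:thin} still gives a family with realignment and the
right local closure, but we have not shown that its pullbacks satisfy \ax{3,4}.
In particular, Corollary~\ref{cor:izf} assumes that $V$ satisfies collection,
and we have not proved it from replacement alone. Our construction is also
impredicative, since $T$ is a product over all truth values. Whether there is a
predicative version remains open.

\end{document}
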